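\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Corollary}[Definition]{Corollary}
\newtheorem{Remark}[Definition]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\uMPS}{uMPS}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sch}{\mathbb S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\rr}{\mathfrak r}
\newcommand{\cc}{\mathfrak c}
\newcommand{\ii}{\mathfrak i}
\newcommand{\JJ}{\mathfrak J}

\begin{document}

\title[Traces of words in generic matrices]{A proof of the De Lazzari--Motwani--Seynnaeve conjecture on traces of words in generic matrices}
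\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the $\GL_n$-representation spanned by the traces of the words of length $d$ in $n$ generic $2\times 2$ matrices. This proves the conjecture of De Lazzari, Motwani and Seynnaeve on the linear span of uniform matrix product states. For matrices of any larger size we find the asymptotic codimension of this span in the ring of invariants.
\end{abstract}
\maketitle

\section{Introduction}
Let $m\ge 1$ and $n\ge 2$ be integers, let $V$ be a complex vector space with basis $x_1,\dots,x_n$ and let $F:=\CC\langle x_1,\dots,x_n\rangle$ be its tensor algebra. Let $X_1,\dots,X_n$ be $m\times m$ matrices whose entries are independent variables. We write $R_m$ for the unital $\CC$-algebra they generate and $C_m$ for the algebra generated by the traces of the elements of $R_m$. Then $C_m$ is the graded ring of invariants of $n$ matrices under simultaneous conjugation. We denote its Hilbert function, which is given by the Molien--Weyl formula, by $h_m$. The subspace $T_m:=\tr(R_m)$ of $C_m$ is graded, with pieces
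\begin{equation}
T_{m,d}=\operatorname{span}_{\CC}\{\tr(X_{i_1}\cdots X_{i_d})\mid 1\le i_1,\dots,i_d\le n\},
\end{equation}
on which $\GL(V)$ acts by linear substitutions. For a partition $\lambda$ we let $\Sch_{\lambda}V$ be the associated Schur module, which is zero if $\lambda$ has more than $n$ non-zero parts.

The variety $\uMPS(m,n,d)$ of uniform matrix product states of bond dimension $m$ on $d$ sites is the closure in $(\CC^n)^{\otimes d}$ of the set of tensors
\[\sum_{i_1,\dots,i_d}\tr(A_{i_1}\cdots A_{i_d})\,e_{i_1}\otimes\dots\otimes e_{i_d},\qquad A_1,\dots,A_n\in M_m(\CC).\]
The space of linear forms on its linear span is $T_{m,d}$. In \cite[Problem 1.1]{DMS} De Lazzari, Motwani and Seynnaeve ask for the dimension of this span, for its decomposition under $\GL_n$, and for the parameters for which it contains all cyclically invariant tensors. In the last case we call $T_{m,d}$ \emph{full}. This means that the traces of the cyclic words of length $d$ are linearly independent.

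Our results on these questions are as follows.

\begin{Theorem}\label{main}
Let $n\ge 2$ and $d\ge 1$.
\begin{enumerate}
\item[(a)] There is an isomorphism of $\GL(V)$-representations
\begin{equation}\label{eq:decomposition}
T_{2,d}\cong \Sym^dV\oplus \Sch_{(d-2,1,1)}V\oplus\bigoplus_{\lambda}\Sym^{d-|\lambda|}V\otimes \Sch_{\lambda}V.
\end{equation}
The second summand is omitted if $d\le 2$, and $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ runs over the partitions with $\lambda_1\equiv\lambda_2\equiv\lambda_3 \bmod 2$, $\lambda_2>0$ and $4\le|\lambda|\le d$.
\item[(b)] Let $m=n=2$ and $0\le w\le d/2$. The part of $T_{2,d}$ of degree $w$ in $X_2$ has dimension
\[
\begin{cases}
1+\frac{d(v-1)v}{2}-\frac{2(v-1)v(2v-1)}{3}+v\lfloor\frac d2\rfloor-2v^2+v&\text{if }w=2v,\\[3pt]
1+\frac{dv(v+1)}{2}-\frac{2v(v+1)(2v+1)}{3}&\text{if }w=2v+1.
\end{cases}
\]
The dimension of $T_{2,d}$ is $\frac1{192}(d^4-4d^2+192d+192)$ for even $d$ and $\frac1{192}(d^4-10d^2+192d+201)$ for odd $d$.
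\item[(c)] Let $m\ge 3$ and $z:=(n-1)(m-1)^2+n+1$. As $d\to\infty$ we have
\begin{equation}\label{eq:asymptotic}
\dim T_{m,d}=h_m(d)-\sum_{j=0}^{d}h_{m-1}(j)\binom{d-j+n-1}{n-1}+O(d^{z-2}).
\end{equation}
Here $h_m(d)$ is asymptotic to a positive multiple of $d^{(n-1)m^2}$, and the sum to a positive multiple of $d^{z-1}$.
\item[(d)] $T_{m,d}$ is full if $d\le 2m$. It is not full if $d>2(m+1)\lceil\log_n(2m+1)\rceil$, or if $d>2m$ and $n>2m$.
\end{enumerate}
\end{Theorem}

Part (b) is the statement of \cite[Conjectures 3.7 and 3.8]{DMS}, the weights $w>d/2$ being determined by symmetry. That paper proves the cases $w\le3$, an upper bound for $\dim T_{2,d}$ when $n=2$, and that $T_{m,d}$ is not full for $n\ge3$ and $d\ge(m+1)(m+2)/2$. For earlier dimension counts see \cite{NV} and \cite{CMS}.

The results closest to (a) concern the algebra $R_2$. For $n=2$, Formanek, Halpin and Li \cite{FHL} showed that its commutator ideal is a $C_2$-module, and this gives another way to obtain our Lemma \ref{lem:ideal} in that case. For general $n$ the character of $R_2$ is due to Drensky \cite{Dr}, Formanek \cite{Fo84} and Procesi \cite{Pr84}, from whom we take the use of traceless matrices and of products of commutators. Their result describes the multilinear part of $T_{2,d}$ as a representation of $S_{d-1}$, whereas (a) amounts to its description under $S_d$. In (c) the main term comes from Razmyslov's absorption of traces by alternating polynomials \cite{Ra}, as in \cite{Fo84}. We obtain the second term from the structure theory of Cayley--Hamilton algebras of Bella{\"\i}che and Chenevier \cite{BC}. Part (d) is an application of the Amitsur--Levitzki theorem. We do not obtain an exact dimension formula for $m\ge3$, and for fixed $n$ the bounds in (d) are a factor of order $\log m$ apart.

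\section{Trace algebras}
This section collects the general facts that we need. By a representation we mean a representation of $F$, that is, an $n$-tuple of square matrices, unless another algebra is named.

\begin{Theorem}[Artin \cite{Ar}, Procesi \cite{Pr76}]\label{thm:invariants}
The ring $C_m$ is the ring of $\GL_m$-invariant polynomials on $M_m(\CC)^n$. It is a finitely generated graded domain of Krull dimension $(n-1)m^2+1$. Its points with values in an algebraically closed field correspond to the isomorphism classes of semi-simple $m$-dimensional representations over that field. The irreducible representations form a dense open subset of $\Spec C_m$.
\end{Theorem}

We call the complement of this open subset the \emph{reducible locus}. We will use two standard facts on Hilbert functions. If $M$ is a finitely generated graded module of Krull dimension at most $r$ over a finitely generated connected graded $\CC$-algebra, then $\dim M_d=O(d^{r-1})$. If such an algebra is a domain of dimension $r$ with a non-zero element of degree one, then its Hilbert function is asymptotic to a positive multiple of $d^{r-1}$.

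Let $A$ be a commutative $\CC$-algebra. A \emph{Cayley--Hamilton algebra of degree $m$} over $A$ is an $A$-algebra $E$ with an $A$-linear map $\tr\colon E\to A$ such that $\tr(1)=m$, $\tr(xy)=\tr(yx)$, and the Cayley--Hamilton identity of $m\times m$ matrices, written in terms of traces, holds in $E$.

\begin{Theorem}[{Bella{\"\i}che--Chenevier, \cite[Lemma 1.4.3, Theorem 1.4.4]{BC}}]\label{thm:GMA}
Let $A$ be henselian local with maximal ideal $\mm$ and residue field $\kappa$, and let $E$ be a Cayley--Hamilton algebra over $A$. Assume that $\tr\equiv\tr\rho_1+\tr\rho_2 \bmod \mm$, where the $\rho_i\colon E\to M_{m_i}(\kappa)$ are absolutely irreducible and not isomorphic. Then there are orthogonal idempotents $e_1,e_2\in E$ with $e_1+e_2=1$ and $\rho_i(e_i)=1$, and isomorphisms of $A$-algebras
\[\psi_i\colon e_iEe_i\longrightarrow M_{m_i}(A)\]
which preserve the trace and reduce to $\rho_i$ modulo $\mm$.
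\end{Theorem}

For $r\ge1$ and $N:=r^2$ consider the Capelli polynomial
\[c(u_1,\dots,u_N;y_0,\dots,y_N):=\sum_{\sigma\in S_N}\sgn(\sigma)\,y_0u_{\sigma(1)}y_1\cdots u_{\sigma(N)}y_N .\]
The span $\nn_r$ of its values on $F$ is a homogeneous two-sided ideal of $F$. If $r\ge2$, it is killed by every one-dimensional representation. The next lemma goes back to Razmyslov \cite{Ra}.

\begin{Lemma}\label{lem:capelli}
Let $K$ be a field containing $\CC$ and let $\rho\colon F\to M_r(K)$ be a representation.
\begin{enumerate}
\item[(i)] The $\CC$-vector space $\rho(\nn_r)$ is stable under multiplication by $\tr\rho(f)$ for every $f\in F$.
\item[(ii)] If $\rho$ is absolutely irreducible, then $\rho(\nn_r)$ spans $M_r(K)$ over $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
As a function of $u_1,\dots,u_N\in M_r(K)$, the polynomial $c$ factors through the top exterior power of $M_r(K)$. Left multiplication by $a\in M_r(K)$ has trace $r\tr(a)$, so that
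\[\sum_{k=1}^Nc(u_1,\dots,au_k,\dots,u_N;y)=r\tr(a)\,c(u_1,\dots,u_N;y).\]
This gives (i). For (ii), let $u_k=\varepsilon_{a_kb_k}$ run over all matrix units and put $y_k=\varepsilon_{b_ka_{k+1}}$, where $b_0=a_{N+1}=1$. Only $\sigma=1$ contributes, and $c$ takes the value $\varepsilon_{11}$. Since $c$ is multilinear and $\rho(F)$ spans $M_r(K)$, the $K$-span of $\rho(\nn_r)$ is a non-zero two-sided ideal of $M_r(K)$.
\end{proof}

\begin{Corollary}\label{cor:conductor}
The space $T_m$ contains a homogeneous ideal $\cc$ of $C_m$ whose zero set lies in the reducible locus.
\end{Corollary}

\begin{proof}
Let $\cc$ be the set of traces of the images in $R_m$ of the elements of $\nn_m$. Lemma \ref{lem:capelli}(i), applied to the generic matrices, shows that $\cc$ is an ideal. By (ii) it does not vanish at any irreducible representation.
\end{proof}

We can already treat the question of fullness. By the theorem of Amitsur and Levitzki \cite{AL}, $M_m(\CC)$ satisfies the standard identity
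\[s_{2m}(y_1,\dots,y_{2m}):=\sum_{\sigma\in S_{2m}}\sgn(\sigma)\,y_{\sigma(1)}\cdots y_{\sigma(2m)}=0\]
and no non-zero polynomial identity of smaller degree.

\begin{Proposition}\label{prop:full}
Part (d) of Theorem \ref{main} holds.
\end{Proposition}

\begin{proof}
Suppose that a non-zero combination of cyclic words of length $d$ has trace zero on $M_m(\CC)$. Its complete polarization is a non-zero multilinear combination of cyclic words with the same property. After rotating the words it has the form $g(y_1,\dots,y_{d-1})y_d$ with $g\ne0$. The trace form is non-degenerate, so $g$ is an identity of $M_m(\CC)$. Hence $d-1\ge2m$.

If $d>2m$ and $n>2m$, then $s_{2m}(x_1,\dots,x_{2m})x_{2m+1}^{d-2m}$ vanishes on $M_m(\CC)$ and its monomials are distinct as cyclic words.

Now let $\ell:=\lceil\log_n(2m+1)\rceil$ and $d>2(m+1)\ell$. Choose distinct words $u_1,\dots,u_{2m}$ of length $\ell$, all different from $x_1^{\ell}$, and put $t:=d-2m\ell-2\ge2\ell-1$. The polynomial
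\[s_{2m}(u_1,\dots,u_{2m})\,x_2x_1^tx_2\]
has degree $d$ and vanishes on $M_m(\CC)$. A product of the $u_i$ contains at most $2\ell-2$ consecutive letters $x_1$. So the position of $x_2x_1^tx_2$ can be recovered from each of the resulting cyclic words, and therefore these are distinct.
\end{proof}

\section{Two by two matrices}
Throughout this section $m=2$. To prove \eqref{eq:decomposition} we may assume $n\ge3$, since the case $n=2$ follows by keeping only the weight spaces in which $X_3,\dots,X_n$ do not occur.

Write $X_i=t_i+Y_i$, where $t_i:=\frac12\tr X_i$ and $Y_i$ has trace zero. We identify the matrices of trace zero with the pure complex quaternions, so that
\begin{equation}\label{eq:quaternions}
YZ-ZY=2\,Y\times Z,\qquad YZ+ZY=-2\,Y\cdot Z.
\end{equation}
Conjugation acts through $\SO_3$. Hence $C_2=\CC[t]\otimes B$, where $\CC[t]:=\CC[t_1,\dots,t_n]\cong\Sym V$ and $B=\bigoplus_kB_k$ is the ring of $\SO_3$-invariants of the vectors $Y_i$. It is classical, see \cite{Pr84}, that
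\begin{equation}\label{eq:B}
B\cong\bigoplus_{\lambda_1\equiv\lambda_2\equiv\lambda_3 \bmod 2}\Sch_{(\lambda_1,\lambda_2,\lambda_3)}V.
\end{equation}
Let
\[q:=Y_1\cdot Y_1,\qquad Z:=Y_1\times Y_2,\qquad \Delta:=Z\cdot Z,\qquad\tau:=Y_1\cdot(Y_2\times Y_3).\]
Then $q^a\Delta^b\tau^c$ is a highest weight vector of weight $(2a+2b+c,2b+c,c)$, and each summand of \eqref{eq:B} is generated by exactly one of these vectors.

Let $J\subset C_2$ be the ideal of the invariants that vanish on all tuples of diagonal matrices. It has the form $\CC[t]\otimes B'$ with a $\GL(V)$-stable ideal $B'$ of $B$. Since $q^a\Delta^b\tau^c\in B'$ exactly when $b+c>0$, the ideal $B'$ is the sum of the terms of \eqref{eq:B} with $\lambda_2>0$. In particular $B'_k=0$ for $k<3$ and $B'_3=B_3\cong\bigwedge^3V$. We put
\[J':=\CC[t]\otimes\bigoplus_{k\ge4}B'_k .\]

\begin{Lemma}\label{lem:scalars}
If $k\ge4$ and $\beta\in B'_k$, then the scalar matrix $\beta$ lies in $R_2$.
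\end{Lemma}

\begin{proof}
The elements of $B$ that lie in $R_2$ form a $\GL(V)$-stable subalgebra. So it is enough to treat $q^a\Delta^b\tau^c$ with $b+c>0$ and $(a,b,c)\ne(0,0,1)$.

Let $\Lambda\subset R_2$ be the span of the Lie monomials of degree at least two in the $X_i$. By \eqref{eq:quaternions}, $\Lambda$ contains every $Y_i\times Y_j$, it is stable under the cross product with $\Lambda$ and with each $Y_i$, and the scalar product of two elements of $\Lambda$ lies in $R_2$. We have
\[Y_1\times(Y_1\times Z)=-qZ,\qquad Z\times(Y_1\times Y_3)=\tau Y_1,\qquad(\tau Y_1)\times Y_2=\tau Z.\]
By induction we get $q^a\tau^cZ\in\Lambda$ and $q^a\tau^{c+1}Y_1\in\Lambda$ for all $a,c\ge0$. Now the formulas
\begin{align*}
q^a\Delta^b\tau^c&=\big((q^a\tau^cZ)\cdot Z\big)(Z\cdot Z)^{b-1}&&(b\ge1),\\
q^a\tau^c&=(q^a\tau^{c-1}Y_1)\cdot(Y_2\times Y_3)&&(c\ge2),\\
q^a\tau&=\big(Y_1\times q^{a-1}Z\big)\cdot(Y_1\times Y_3)&&(a\ge1)
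\end{align*}
cover all cases.
\end{proof}

\begin{Lemma}\label{lem:ideal}
The ideal $J'$ is contained in $T_2$.
\end{Lemma}

\begin{proof}
We fix $d$ and show by descending induction on $k$ that $\CC[t]_{d-k}\otimes B'_k\subset T_{2,d}$ for $4\le k\le d$. Let $\beta\in B'_k$. By Lemma \ref{lem:scalars} the space $T_{2,d}$ contains
\[\tr(\beta X_{i_1}\cdots X_{i_{d-k}})=\beta\tr(X_{i_1}\cdots X_{i_{d-k}}).\]
This element differs from $2\beta\,t_{i_1}\cdots t_{i_{d-k}}$ by an element of $\bigoplus_{l>k}\CC[t]_{d-l}\otimes B'_l$, which lies in $T_{2,d}$ by the induction hypothesis.
\end{proof}

The ideal $J$ itself need not lie in $T_2$. The obstruction appears in degree three in the $Y_i$.

\begin{Lemma}\label{lem:forms}
For $d\ge3$ we have $(T_{2,d}\cap J)/J'_d\cong\Sch_{(d-2,1,1)}V$.
\end{Lemma}

\begin{proof}
The invariant $\tr(Y_iY_jY_k)$ is alternating in $i,j,k$. Sending it to $dt_i\wedge dt_j\wedge dt_k$ identifies $\CC[t]\otimes B_3$ with the space of polynomial $3$-forms. Let $\omega$ be the projection of $C_2$ onto this summand. The kernel of $\omega$ on $J$ is $J'$, so we have to find $\omega(T_{2,d}\cap J)$. Expanding a word gives
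\[\omega\big(\tr(X_{i_1}\cdots X_{i_d})\big)=\sum_{a<b<c}\Big(\prod_{l\ne a,b,c}t_{i_l}\Big)\,dt_{i_a}\wedge dt_{i_b}\wedge dt_{i_c}.\]
In the exterior derivative of this form, each set of four positions contributes the same term four times, with signs $+,-,+,-$. Hence $\omega(T_{2,d})$ consists of closed forms.

By Pieri's rule,
\[\Sym^{d-3}V\otimes{\textstyle\bigwedge^3V}\cong\Sch_{(d-2,1,1)}V\oplus\Sch_{(d-3,1,1,1)}V,\]
where the second summand is present only if $d\ge4$ and $n\ge4$. The first summand is generated by the closed form $\eta:=t_1^{d-3}dt_1\wedge dt_2\wedge dt_3$. If the second summand is present, then $t_4^{d-3}dt_1\wedge dt_2\wedge dt_3$ is not closed. So the closed forms are exactly the first summand. Finally, $\tr\big(X_1^{d-2}(X_2X_3-X_3X_2)\big)$ lies in $T_{2,d}\cap J$, and $\omega$ sends it to $2(d-2)\eta$.
\end{proof}

\begin{Proposition}\label{prop:two}
Parts (a) and (b) of Theorem \ref{main} hold.
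\end{Proposition}

\begin{proof}
On the diagonal matrices $X_i=\operatorname{diag}(\alpha_i,\alpha_i')$ the trace of a word is $\alpha_{i_1}\cdots\alpha_{i_d}+\alpha'_{i_1}\cdots\alpha'_{i_d}$. Therefore $T_{2,d}/(T_{2,d}\cap J)\cong\Sym^dV$. By Lemmas \ref{lem:ideal} and \ref{lem:forms}, the graded pieces of the filtration
\[T_{2,d}\supset T_{2,d}\cap J\supset J'_d\supset 0\]
are the three terms of \eqref{eq:decomposition}. Complete reducibility gives (a).

Let now $n=2$. Then $\Sch_{(d-2,1,1)}V=0$, the ring $C_2$ is the polynomial ring in $t_1$, $t_2$, $Y_1\cdot Y_1$, $Y_1\cdot Y_2$, $Y_2\cdot Y_2$, and $J'=\Delta C_2$ with $\Delta$ of bidegree $(2,2)$. So the part of $T_{2,d}$ of bidegree $(d-w,w)$ has dimension $1+N$, where $N$ is the number of monomials of bidegree $(d-w-2,w-2)$ in these five generators. Put $\delta:=d-2w\ge0$. We sort the monomials by the exponent $w-r$ of $Y_1\cdot Y_2$ and obtain
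\[N=\sum_{r=2}^{w}\Big\lfloor\frac r2\Big\rfloor\Big\lfloor\frac{\delta+r}{2}\Big\rfloor .\]
The terms $r=2i$ and $r=2i+1$ add up to $i(\delta+2i)$. Hence
\[
N=\begin{cases}
\frac{\delta(v-1)v}{2}+\frac{(v-1)v(2v-1)}{3}+v\big(\lfloor\frac d2\rfloor-v\big)&\text{if }w=2v,\\[3pt]
\frac{\delta v(v+1)}{2}+\frac{v(v+1)(2v+1)}{3}&\text{if }w=2v+1.
\end{cases}
\]
Substituting $\delta=d-4v$, respectively $\delta=d-4v-2$, yields the first formula of (b). Moreover, $\dim T_{2,d}-(d+1)$ is the coefficient of $s^d$ in
\[\frac{s^4}{(1-s)^2(1-s^2)^3}=\frac{s^4(1+s)^2}{(1-s^2)^5}.\]
For $d=2k$ it equals $\binom{k+2}4+\binom{k+1}4=d^2(d^2-4)/192$, and for $d=2k+1$ it equals $2\binom{k+2}4=(d^2-1)(d^2-9)/192$.
\end{proof}

\section{The reducible locus}
From now on $m\ge3$, and we abbreviate $C:=C_m$ and $T:=T_m$. In view of Corollary \ref{cor:conductor}, we have to compare $T$ with $C$ along the reducible locus. We will show that near the generic point of its largest component, the whole ideal of that component is accounted for by traces of elements of $R_m$.

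Let $C':=C_{m-1}\otimes C_1$. It has dimension $z$, and its Hilbert function is the sum in \eqref{eq:asymptotic}. Restriction to block diagonal matrices with blocks of sizes $m-1$ and $1$ gives a graded homomorphism $C\to C'$. Its kernel $I$ is a homogeneous prime ideal. Let $L$ be the field of fractions of $C/I$.

\begin{Lemma}\label{lem:locus}
The ring $C'$ is finite over $C/I$ and has field of fractions $L$. The zero set of $I$ is an irreducible component of dimension $z$ of the reducible locus, and all other components have smaller dimension.
\end{Lemma}

\begin{proof}
For $1\le a\le m/2$ the direct sum defines a morphism $\Spec(C_{m-a}\otimes C_a)\to\Spec C$. It is graded, and by Theorem \ref{thm:invariants} the origin is the only point above the origin. So it is finite. The reducible locus is the union of the images. These have dimension $(n-1)(a^2+(m-a)^2)+2$, which equals $z$ for $a=1$ and decreases strictly with $a$.

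Let $a=1$. If $\rho_1$ is irreducible of dimension $m-1\ge2$ and $\rho_2$ has dimension one, then $(\rho_1,\rho_2)$ is the only point above $\rho_1\oplus\rho_2$. So the morphism is generically injective. As we are in characteristic zero, it is birational onto its image.
\end{proof}

Let $A$ be a strict henselization of the local ring $C_I$. It is faithfully flat over $C_I$, its maximal ideal is $\mm=IA$, and its residue field $\kappa$ is an algebraic closure of $L$. Let
\[E:=(C\cdot R_m)\otimes_CA,\]
where $C\cdot R_m$ is the algebra of matrices generated by $C$ and $R_m$. With the $A$-linear extension of the trace, $E$ is a Cayley--Hamilton algebra of degree $m$, since the defining identity is equivalent to its multilinear form. It is spanned over $A$ by the image of $F$. We use the same letter for an element of $F$ and for its image in $E$.

By Theorem \ref{thm:invariants}, the point $C'\subset L\subset\kappa$ of $\Spec C'$ comes from a pair of representations
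\[\rho_1\colon F\to M_{m-1}(\kappa),\qquad\rho_2\colon F\to\kappa,\]
and $\rho_1$ is irreducible because it lies above the generic point of $\Spec C_{m-1}$. The subring $C'$ of $\kappa$ is generated by the elements $\tr\rho_1(f)$ and $\rho_2(f)$ with $f\in F$. Evaluating the generic matrices at $\rho_1\oplus\rho_2$ extends $\rho_1$ and $\rho_2$ to $E$, and we have $\tr\equiv\tr\rho_1+\rho_2\bmod\mm$. Let $e_i$ and $\psi_i$ be as in Theorem \ref{thm:GMA} and put $E_{ij}:=e_iEe_j$. Then
\begin{equation}\label{eq:radical}
\JJ:=\ker\rho_1\cap\ker\rho_2=\mm E_{11}\oplus E_{12}\oplus E_{21}\oplus\mm E_{22}.
\end{equation}
The first assertion of the following lemma says that the reducibility ideal of \cite[\S1.5]{BC} is equal to $\mm$.

\begin{Lemma}\label{lem:square}
We have $\tr(E_{21}E_{12})=\mm$ and $\JJ^2=\mm E$. Moreover, $\tr(\JJ^{2j+1})\subset\mm^{j+1}$ for all $j\ge0$.
\end{Lemma}

\begin{proof}
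Let $\rr:=\tr(E_{21}E_{12})=\tr(E_{12}E_{21})$. This is an ideal of $A$, and it lies in $\mm$ because $\tr(\JJ)\subset\mm$. The sets $E_{12}E_{21}$ and $E_{21}E_{12}$ are two-sided ideals of the matrix algebras $E_{11}$ and $E_{22}$. Such an ideal is determined by its image under the trace, so that
\begin{equation}\label{eq:products}
E_{12}E_{21}=\rr E_{11},\qquad E_{21}E_{12}=\rr E_{22}.
\end{equation}
It follows that the maps $x\mapsto\psi_i(e_ixe_i)\bmod\rr$ are algebra homomorphisms. The trace vanishes on $E_{12}$ and $E_{21}$, so their traces add up to $\tr$ modulo $\rr$. Since $C$ is generated by traces, the natural map $C\to A/\rr$ is evaluation at a tuple of block diagonal matrices. Hence it kills $I$, and $\rr=\mm$.

Now \eqref{eq:radical} and \eqref{eq:products} give $\JJ^2=\mm E$. Thus $\JJ^{2j+1}=\mm^j\JJ$, which implies the last assertion.
\end{proof}

\begin{Definition}
Let $\ii\subset F$ be the preimage of $\JJ$. We call $u\in F$ \emph{special} if $u=PaQ$ with $P,Q\in\ii$ and $a\in\nn_{m-1}$.
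\end{Definition}

To leading order, a special element is supported on the one-dimensional block. This will allow us to replace a product of traces by the trace of a product.

\begin{Lemma}\label{lem:special}
Special elements have the following properties.
\begin{enumerate}
\item[(i)] If $u$ is special, then $\tr(u)\in\mm$ and $u\equiv\tr(u)e_2\bmod\JJ^3$.
\item[(ii)] If $u$ is special and $f\in F$, then there is a special $u'$ such that $\tr(u')=\tr\rho_1(f)\cdot\tr(u)$ in the $\kappa$-vector space $\mm/\mm^2$.
\item[(iii)] The traces of the special elements span $\mm/\mm^2$ over $\kappa$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $u=PaQ$. Since $m-1\ge2$ we have $\rho_2(a)=0$, so that $a\equiv e_1ae_1\bmod\JJ$. By \eqref{eq:radical} and Lemma \ref{lem:square}, the elements $e_1Pe_1$ and $e_1Qe_1$ lie in $\JJ^2$. Therefore
\[u\equiv e_2Pe_1ae_1Qe_2\mod\JJ^3.\]
The right hand side lies in $E_{21}E_{12}$, so it equals $\alpha e_2$ for some $\alpha\in\mm$. Taking traces gives $\tr(u)\equiv\alpha\bmod\mm^2$. As $\mm^2e_2\subset\JJ^4$, this proves (i).

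By Lemma \ref{lem:capelli}(i) there is an $a'\in\nn_{m-1}$ with $\rho_1(a')=\tr\rho_1(f)\cdot\rho_1(a)$. Let $s\in A$ lift $\tr\rho_1(f)$. Then $a'-sa\in\JJ$, so $u':=Pa'Q$ is congruent to $su$ modulo $\JJ^3$. Taking traces proves (ii).

For (iii) we first show that
\begin{equation}\label{eq:generate}
\JJ=A\ii+\JJ^2.
\end{equation}
There is a multilinear polynomial which takes only scalar values on $M_{m-1}(\kappa)$ and does not vanish identically there \cite{Fo72}. It vanishes on $\kappa$, as one sees by embedding $\kappa$ as a corner of $M_{m-1}(\kappa)$. Since $\rho_1(F)$ spans $M_{m-1}(\kappa)$, some value $g\in F$ of this polynomial has $\rho_1(g)$ a non-zero scalar, while $\rho_2(g)=0$. Thus $g\equiv\gamma e_1\bmod\JJ$ with $\gamma\in A^{\times}$. For $x\in F$ we have $gx-xg\in\ii$, and so $gx-xg\in A\ii$ for all $x\in E$. On the other hand, $gx-xg$ is congruent modulo $\JJ^2$ to $\gamma x$ if $x\in E_{12}$, and to $-\gamma x$ if $x\in E_{21}$. As $\JJ=E_{12}+E_{21}+\JJ^2$, we obtain \eqref{eq:generate}.

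By Lemma \ref{lem:capelli}(ii) we also have $e_1\in A\nn_{m-1}+\JJ$. Let $x\in E_{21}$ and $y\in E_{12}$. Together with \eqref{eq:generate}, this shows that $xy=xe_1y$ is congruent modulo $\JJ^3$ to an $A$-linear combination of special elements. Now (iii) follows from Lemma \ref{lem:square}.
\end{proof}

Let $I^{(j)}:=C\cap I^jC_I$ be the symbolic powers of $I$. They are homogeneous ideals, and by faithful flatness $I^{(j)}$ is the preimage of $\mm^j$ in $C$. The quotient $M_j:=I^{(j)}/I^{(j+1)}$ is a finitely generated graded $C/I$-module, and it embeds into
\[M_j\otimes_{C/I}\kappa\cong\mm^j/\mm^{j+1}.\]

\begin{Proposition}\label{prop:layers}
For every $j\ge1$, the image of $T\cap I^{(j)}$ in $M_j$ has codimension $O(d^{z-2})$ in degree $d$.
\end{Proposition}

\begin{proof}
Let $u_1,\dots,u_j$ be special and let $f\in F$. The $u_i$ lie in $\JJ^2$, so Lemma \ref{lem:special}(i) gives
\[u_1\cdots u_j\equiv\tr(u_1)\cdots\tr(u_j)\,e_2\mod\JJ^{2j+1}.\]
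Since $\tr(fe_2)$ reduces to $\rho_2(f)$, Lemma \ref{lem:square} shows that $\tr(fu_1\cdots u_j)$ lies in $T\cap I^{(j)}$ and that
\begin{equation}\label{eq:key}
\tr(fu_1\cdots u_j)=\rho_2(f)\tr(u_1)\cdots\tr(u_j)\quad\text{in }\mm^j/\mm^{j+1}.
\end{equation}
Let $\Sigma\subset M_j$ be the $\CC$-span of the classes \eqref{eq:key}. Inside $\mm^j/\mm^{j+1}$ it is stable under multiplication by $\rho_2(F)$ and, by Lemma \ref{lem:special}(ii), under multiplication by $\tr\rho_1(F)$. Hence it is stable under $C'$, and in particular it is a $C/I$-submodule of $M_j$. By Lemma \ref{lem:special}(iii) it spans $\mm^j/\mm^{j+1}$ over $\kappa$.

The homogeneous components of the elements of $\Sigma$ span a graded submodule $\Sigma'\supset\Sigma$. It is contained in the image of $T\cap I^{(j)}$, because that image is a graded subspace. The quotient $M_j/\Sigma'$ is a torsion module over the $z$-dimensional domain $C/I$. So its Krull dimension is at most $z-1$.
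\end{proof}

It remains to add up the layers. We obtain part (c) of Theorem \ref{main} in a more precise form.

\begin{Theorem}\label{thm:final}
Let $m\ge3$ and $n\ge2$, and let $I\subset C_m$ be the ideal of the invariants that vanish on block diagonal matrices with blocks of sizes $m-1$ and $1$. Then $T_{m,d}\cap I$ has codimension $O(d^{z-2})$ both in $T_{m,d}$ and in $I_d$. In particular, \eqref{eq:asymptotic} holds.
\end{Theorem}

\begin{proof}
On block diagonal matrices the trace of a word is the sum of the traces of its two blocks. Hence
\[\dim T_{m,d}/(T_{m,d}\cap I)\le h_{m-1}(d)+h_1(d)=O(d^{z-n-1}).\]

Let $\cc\subset T$ be the ideal of Corollary \ref{cor:conductor}. By Lemma \ref{lem:locus}, no prime strictly contained in $I$ contains $\cc$. So there is an $N\ge1$ with $I^NC_I\subset\cc C_I$. The support of the graded module $I^{(N)}/(I^{(N)}\cap\cc)$ is a closed subset of the reducible locus which does not contain the point $I$. By Lemma \ref{lem:locus} it has dimension at most $z-1$. Therefore $T\cap I^{(N)}$ has codimension $O(d^{z-2})$ in $I^{(N)}$ in degree $d$. Applying Proposition \ref{prop:layers} for $j=1,\dots,N-1$, we see that $T_{m,d}\cap I$ has codimension $O(d^{z-2})$ in $I_d$.

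Thus $\dim T_{m,d}=h_m(d)-\dim(C/I)_d+O(d^{z-2})$. By Lemma \ref{lem:locus} the cokernel of $C/I\hookrightarrow C'$ is a finitely generated torsion module over $C/I$, so that $\dim(C/I)_d=\dim C'_d+O(d^{z-2})$. This gives \eqref{eq:asymptotic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Parts (a) and (b) are Proposition \ref{prop:two}, and part (d) is Proposition \ref{prop:full}. Formula \eqref{eq:asymptotic} is contained in Theorem \ref{thm:final}. The orders of growth in (c) hold because $C_m$ and $C'$ are graded domains of dimensions $(n-1)m^2+1$ and $z$, both with non-zero elements of degree one.
\end{proof}

\begin{Remark}
By Section 3, the multilinear part of $T_{2,d}$ for $n=d$ has dimension
\[\frac1{d+1}\binom{2d}{d}-2^{d-1}+1-\binom{d-1}{3}.\]
This agrees with Procesi's formula \cite{Pr84} for the multilinear part of $R_2$ in degree $d-1$. For two $3\times3$ matrices, the Hilbert series of $C'$ is $(1-s)^{-4}(1-s^2)^{-3}$. So in this case the traces of the words of length $d$ span a subspace of codimension $d^6/5760+O(d^5)$ in the space of invariants of degree $d$, whose dimension has order $d^9$.
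\end{Remark}

\end{document}
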